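\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\non}{\mathrm{non}\text{-}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\lra}{\longrightarrow}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
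\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{On the finiteness of geometric Brauer groups\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\section{Introduction}
We write $\Br(X)=H^2(X,\GG_m)$ for the Brauer group of a regular scheme $X$. This paper is about the group
$$B(X):=\Br(X_{K^s})^{G_K}$$
attached to a smooth variety $X$ over a finitely generated field $K$ of characteristic $p>0$.

\subsection{Tate conjecture and Brauer group}
Suppose that $X$ is projective and geometrically connected. For a prime $\ell\neq p$, the group $B(X)(\ell)$ is finite exactly when the following conjecture of Tate holds.

\begin{conj}[$T^1(X,\ell)$]
The classes of divisors on $X$ span $H^2(X_{K^s},\QQ_\ell(1))^{G_K}$.
\end{conj}

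Its known consequences for the whole group are as follows.

\begin{thm}\label{known}
Suppose that $B(X)(\ell)$ is finite for one prime $\ell\neq p$.
\begin{itemize}
\item[(a)] {\rm (Cadoret--Hui--Tamagawa \cite{CHT}, Qin \cite[Thm. 1.2]{Qin})} The group $B(X)(\non p)$ is finite.
\item[(b)] {\rm (Li--Qin \cite[Thm. 1.2, Cor. 1.3]{LQ})} The group $B(X)(p)$ has finite exponent. It is finite if $\Pic_{X/K}$ is smooth and $H^2(X_{\bar K},W\CO)$ is a finitely generated $W(\bar K)$-module.
\end{itemize}
\end{thm}

The bound on the exponent was obtained earlier for abelian varieties by D'Addezio \cite{DA}, and independently for K3 surfaces by Lazda--Skorobogatov \cite{LS1}. Over an infinite field $K$, the group $B(X)(p)$ can be infinite. We determine when this happens.

\subsection{Main theorems}
In \S\ref{leray} we attach to $X$ a smooth connected commutative unipotent $K$-group $U_X$. If $\Pic_{X/K}$ is smooth, then $U_X(K^s)$ is a subgroup of finite index in $\Br(X_{K^s})[p]$.

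\begin{thm}\label{thm1}
Let $X$ be a smooth projective geometrically connected variety over an infinite finitely generated field $K$ of characteristic $p>0$. Suppose that $B(X)(\ell)$ is finite for one prime $\ell\neq p$. Then the following are equivalent.
\begin{itemize}
\item[(a)] The whole group $B(X)$ is finite.
\item[(b)] $\Pic_{X/K}$ is smooth, and every rational map $\PP^1_K\dashrightarrow U_X$ is constant.
\item[(c)] The map $B(X)[p]\to B(X_{K(t)})[p]$ is surjective, where $t$ is an indeterminate.
\end{itemize}
Without the assumption at $\ell$, each of {\rm (b)} and {\rm (c)} is equivalent to the finiteness of $B(X)[p]$.
\end{thm}

In particular, the smoothness hypothesis of Li and Qin is necessary. The group $U_X$ comes from the representability theorem of Bragg--Olsson \cite{BO}. The closest earlier work is by Lazda--Skorobogatov \cite{LS2}, who use that theorem to study the Brauer--Manin obstruction. They also use non-split forms of $\GG_a$ to find supersingular K3 surfaces with $\Br(X)$ finite modulo constants. Their unipotent Brauer group is formed over $\bar K$, and it can be non-zero when our $U_X$ is zero.

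The second theorem is a criterion that can be checked by linear algebra. Let $\CH=H^2_{\mathrm{dR}}(X/K)$, with Gauss--Manin connection $\nabla:\CH\to\CH\otimes_K\Omega^1_{K/\FF_p}$. Let $\CN\subseteq\CH$ be the subspace for which $\CN\otimes_KK^s$ is spanned by the Chern classes of line bundles on $X_{K^s}$. Define subspaces of $\CH$ by
\begin{align*}
\CK_0&=\CN+\{\text{classes of closed global $2$-forms}\},\\
\CK_{i+1}&=\{u\in\CK_i : \nabla u\in\CK_i\otimes_K\Omega^1_{K/\FF_p}\}.
\end{align*}
In \S\ref{log} we define a space $D(X)$ of locally exact global $2$-forms.

\begin{thm}\label{thm2}
Let $X$ be a smooth projective geometrically connected variety over an infinite finitely generated field $K$ of characteristic $p>0$. Suppose that $\Pic_{X/K}$ is smooth, that all global $1$-forms on $X$ are closed, and that no non-zero form in $D(X)$ has its class in $\CK_{p-2}$. Then $B(X)[p]$ is finite. If moreover $B(X)(\ell)$ is finite for one prime $\ell\ne p$, then $B(X)$ is finite.
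\end{thm}

This contains the finiteness criterion of Li and Qin, because their hypotheses force the $1$-forms to be closed and $D(X)$ to vanish (Lemma \ref{HW}). For odd $p$ we have $\CK_{p-2}\subseteq\CK_1$, so it is enough to verify a condition on the Kodaira--Spencer map. The proof ends by differentiating an additive equation and counting poles, a device familiar from Voloch's work on curves that change genus \cite{Vol}.

For the applications, let $\CA_g$ be the moduli scheme over $\FF_p$ of principally polarized abelian varieties of dimension $g\geq2$, with full level $n$ structure for a fixed $n\geq3$ prime to $p$.

\begin{thm}\label{thm3}
Let $A$ be the universal abelian variety over the function field of an integral subvariety $Z\subseteq\CA_g$.
\begin{itemize}
\item[(a)] If $p$ is odd, $Z$ has codimension at most $2g-2$, and $A$ has geometric Picard number one, then $B(A)$ is finite. For odd $p$ and $g\geq 3$, this applies to every component $Z$ of every $p$-rank stratum.
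\item[(b)] The bound $2g-2$ is optimal for every even $g\geq6$: there is a $Z$ of codimension $2g-1$ such that $A$ has geometric Picard number one and $B(A)$ is infinite.
\item[(c)] For a K3 surface $X$ over an infinite finitely generated field of characteristic $p$, the group $B(X)$ is finite if and only if $X$ is not supersingular.
\end{itemize}
\end{thm}

If $A$ has $p$-rank at most $g-2$, then $\Br(A_{\bar K})[p]$ is infinite \cite[Rem. 3.2]{GSY}, so $H^2(A_{\bar K},W\CO)$ is not finitely generated. Thus (a) shows that the second hypothesis of Li and Qin is not necessary. The ``if'' in (c) is known \cite{LQ,LS1}. The ``only if'', applied to the surfaces of \cite[Prop. 5.3]{LS2}, shows that $\Br(X)\to B(X)$ can have infinite cokernel. In characteristic zero this cokernel is finite by \cite{CTS}.

Finally, we remove projectivity from Theorem \ref{known}(a).

\begin{thm}\label{thm4}
Let $X$ be any smooth geometrically connected variety over a finitely generated field $K$ of characteristic $p>0$. If $B(X)(\ell)$ is finite for one prime $\ell\neq p$, then $B(X)(\non p)$ is finite.
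\end{thm}

Qin proved this for finite $K$. He raised the general case and noted that it would follow from resolution of singularities \cite[Thm. 5.2, Rem. 5.3]{Qin}.

The assumption at $\ell$ in these theorems is necessary for the finiteness asserted. We do not prove any new case of it.

\subsection{Notation and Terminology}
\subsubsection*{Fields}
We write $K^s\subseteq\bar K$ for a separable and an algebraic closure of $K$, and $G_K=\Gal(K^s/K)$. From now on $K$ is an infinite finitely generated field of characteristic $p$. We fix a separating transcendence basis $t_1,\dots,t_m$ of $K/\FF_p$, with dual derivations $\partial_1,\dots,\partial_m$.

\subsubsection*{Varieties}
Varieties are separated schemes of finite type over a field. Except in \S\ref{open}, $X$ is smooth, projective and geometrically connected over $K$. We put $X^s=X_{K^s}$.

\subsubsection*{Prime divisors}
We fix a normal projective variety $\CY$ over $\FF_p$ with function field $K$. A prime divisor $w$ of $\CY$ is identified with its valuation, and $\CO_w$ is its local ring. We will use twice that only finitely many elements of $K$ have their poles bounded by a given divisor.

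\subsubsection*{Cohomology}
Cohomology of group schemes is fppf cohomology. All other cohomology is \'etale. The symbol $\GG_m/p$ denotes the quotient sheaf on the small \'etale site.

\subsubsection*{Abelian groups}
The $n$-torsion, the $\ell$-primary torsion and the prime-to-$p$ torsion of $M$ are denoted by $M[n]$, $M(\ell)$ and $M(\non p)$.

\section{Preliminary reductions}
\subsection{The Leray and Kummer sequences}\label{leray}
Let $f:X\to\Spec K$ be the structure map and $P=\Pic_{X/K}$. The reduced identity component $P^0_{\mathrm{red}}$ is an abelian variety. The quotient $T=P^0/P^0_{\mathrm{red}}$ is infinitesimal, and it vanishes exactly when $P$ is smooth. The group $\NS=P/P^0$ is \'etale, and $\NS(K^s)$ is finitely generated. On the big fppf site of $K$, put
$$Q=(R^2f_*\GG_m)[p].$$

\begin{prop}\label{rep}
\begin{itemize}
\item[(a)] For separably closed fields $L\supseteq K$ there is a functorial exact sequence
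$$\NS(L)\lra H^1(L,T)\lra\Br(X_L)\lra(R^2f_*\GG_m)(L)\lra0.$$
\item[(b)] $Q$ is an affine group scheme of finite type over $K$.
\item[(c)] If $P$ is smooth, then $B(X_L)[p]=Q(L)$ for every field $L\supseteq K$. In particular $\Br(X^s)[p]$ injects into $\Br(X_{\bar K})$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is the argument of \cite[\S2]{LQ}. Smooth groups have no higher cohomology over $L$. The group $T$ has a two-term resolution by smooth groups, so $H^2(L,T)=0$. Hence $H^2(L,P)=0$, and $H^1(L,P)$ is the cokernel of $\NS(L)\to H^1(L,T)$. Now apply the Leray spectral sequence for $\GG_m$.

For (b), the Kummer sequence gives
$$0\lra P/pP\lra R^2f_*\mu_p\lra Q\lra0.$$
The first term is a finite group scheme, since $P^0_{\mathrm{red}}$ is $p$-divisible. By \cite[Cor. 1.6]{BO}, the higher direct images of a finite flat commutative group scheme on a projective $K$-scheme are affine $K$-groups of finite type. This proves (b). Part (c) follows from (a) and (b) by taking Galois invariants.
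\end{proof}

There is a unique smooth closed subgroup $Q^\natural\subseteq Q$ with $Q^\natural(L)=Q(L)$ for all separable extensions $L/K$ \cite[Lem. C.4.1]{CGP}. We define $U_X$ to be its identity component. It is smooth, connected, affine, commutative and killed by $p$, hence unipotent.

\subsection{Reduce to a smooth Picard scheme}
\begin{lem}\label{nonsmooth}
If $P$ is not smooth, then $B(X)[p]$ is infinite, and the map $B(X)[p]\to B(X_{K(t)})[p]$ is not surjective.
\end{lem}

\begin{proof}
Put $L=K(t)^s\supseteq K^s$. The derivation $\partial_t$ extends to $L$ and kills $K^s$. Either $T$ has a non-zero subgroup of multiplicative type, or it is unipotent. So $T$ contains a $K$-subgroup $T_1$ which is $\alpha_p$ or a form of $\mu_p^r$ with $r\geq1$. As $T/T_1$ is infinitesimal, $H^1(-,T_1)\to H^1(-,T)$ is injective over every field. We claim:
\begin{itemize}
\item[(i)] $H^1(K^s,T_1)^{G_K}$ is infinite;
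\item[(ii)] some $\beta\in H^1(L,T_1)^{G_{K(t)}}$ does not come from $H^1(K^s,T_1)$.
\end{itemize}
If $T_1=\alpha_p$, the group in (i) contains $K/K^p$, and we take $\beta=t\in L/L^p$.

Otherwise $H^1(K^s,T_1)=\Lambda\otimes(K^s)^\times$ with $\Lambda=\Hom_{K^s}(\mu_p,T_1)$, and likewise over $L$. Let $K(a)/K$ be a finite Galois extension splitting $\Lambda$. Adding an element of $K$ to $a$, we may assume $da\neq0$ in $\Omega^1_{K^s/\FF_p}$. Choose $0\ne\lambda\in\Lambda$ and put
$$\beta(t)=\sum_{\sigma\in\Gal(K(a)/K)}\sigma\lambda\otimes(t-\sigma a).$$
Its logarithmic derivative with respect to $t$ is $\sum\sigma\lambda\otimes(t-\sigma a)^{-1}\neq0$, which gives (ii). For $s\in K$, the class $\beta(s^p)$ is $G_K$-invariant, and
$$\dlog\beta(s^p)=-\sum_\sigma\sigma\lambda\otimes\frac{d(\sigma a)}{s^p-\sigma a}.$$
The right side is a non-constant rational function of $s^p$, so it takes infinitely many values. This gives (i).

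By Proposition \ref{rep}(a), the kernel of $H^1(K^s,T)\to\Br(X^s)$ is finitely generated and torsion, hence finite. So (i) shows that $B(X)[p]$ is infinite.

Suppose that the image of $\beta$ in $\Br(X_L)$ comes from $\alpha\in\Br(X^s)[p]$. Since $Q(K^s)\to Q(L)$ is injective, $\alpha$ comes from some $\gamma\in H^1(K^s,T)$. Since $\NS(K^s)=\NS(L)$, we can choose $\gamma$ with $\gamma_L=\beta$. The $T/T_1$-torsor induced by $\gamma$ is then a finite $K^s$-scheme with an $L$-point. It is trivial, because $K^s$ is algebraically closed in $L$. Thus $\gamma\in H^1(K^s,T_1)$, contrary to (ii).
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\subsection{Rational points of unipotent groups}
\begin{prop}\label{unip}
Let $U$ be a smooth connected affine commutative $K$-group killed by $p$. Then $U(K)$ is finite if and only if every rational map $\PP^1_K\dashrightarrow U$ is constant.
\end{prop}

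Over global function fields this was asked by Oesterl\'e \cite{Oes} and proved by Overkamp--Suzuki (see \cite[\S7.4]{OV}). We need it in any transcendence degree, so we include a proof.

The ``only if'' is clear, as $K$ is infinite. Assume from now on that all rational maps $\PP^1_K\dashrightarrow U$ are constant. By Tits' structure theory \cite[Prop. B.1.13, Lem. B.1.7]{CGP}, $U$ is the zero scheme in some $\GG_a^n$ of an additive polynomial
$$\Phi(x)=\sum_{i=1}^nc_ix_i^{q_i}+\Phi_1(x).$$
Here the $q_i$ are powers of $p$, the additive polynomial $\Phi_1$ has degree at most $q_i/p$ in $x_i$, and $\sum c_ix_i^{q_i}$ has no non-trivial zero in $K^n$. A \emph{pole} of a point of $U$ means a pole of one of its coordinates.

\begin{lem}\label{bounded}
There is an integer $k\geq1$ such that $w(x_i)\geq-k$ for all $x\in U(K)$, all $i$, and all prime divisors $w$ of $\CY$.
\end{lem}

\begin{proof}
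Let $q=\max q_i$, and let $K^{q_i}\subseteq K$ be the subfield of $q_i$-th powers. The map $\bigoplus K^{q_i}\to K$, $(y_i)\mapsto\sum c_iy_i$, is injective and linear over $K^q$. A left inverse gives $K^q$-linear maps $\lambda_i:K\to K$ such that
$$x_i^{q_i}=-\lambda_i(\Phi_1(x))\quad\text{for }x\in U(K).$$
Each $\lambda_i$ is a rational endomorphism of the coherent $\CO_\CY^q$-module $\CO_\CY$. So it preserves $\CO_w$ for almost all $w$, and sends $\CO_w$ into a fractional ideal for the other $w$. It also commutes with the $q$-th power of a uniformizer. Hence $w(\lambda_i(y))\geq w(y)-b$, with $b$ independent of $w$ and $y$.

Put $\mu=\max(0,\max_i(-q_iw(x_i)))$. The displayed equation gives $\mu\leq\mu/p+b'$, with $b'$ independent of $w$ and $x$. So $\mu\leq 2b'$.
\end{proof}

The next lemma is a case of a theorem of Bosch--L\"utkebohmert--Raynaud \cite[\S10.3]{BLR}. We give a direct argument.

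\begin{lem}\label{extend}
Every rational map from a smooth connected $K$-variety $S$ to $U$ is a morphism.
\end{lem}

\begin{proof}
If not, the map has a pole at a point $\eta\in S$ of codimension one. Choose \'etale coordinates $s_1,\dots,s_d$ near $\eta$, numbered so that $s_1,\dots,s_{d-1}$ are algebraically independent in the residue field of $\eta$. Then $\eta$ is a closed point of the generic fiber of $(s_1,\dots,s_{d-1})$, and $s=s_d$ is an \'etale coordinate on this curve.

Extend scalars to $L=K(s_1,\dots,s_{d-1})^s$. The residue fields of closed points become separably closed, so $s$ induces isomorphisms of completed local rings. We obtain a closed point $z\in\BA^1_L$ and a point $x\in U(\mathrm{Frac}\,\widehat\CO_z)$ with a pole.

By partial fractions, there is $\tilde x\in L(s)^n$ which is regular outside $z$, vanishes at $\infty$, and satisfies $\tilde x-x\in\widehat\CO_z^{\,n}$. The function $\Phi(\tilde x)=\Phi(\tilde x-x)$ has no pole on $\PP^1_L$ and vanishes at $\infty$. So it is zero, and $\tilde x$ is a non-constant rational map $\PP^1_L\dashrightarrow U_L$.

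As $L/K$ is separable, the coefficients of $\tilde x$ lie in a smooth $K$-subalgebra of $L$. Specializing at a general $K^s$-point, we may assume that $\tilde x$ is defined over a finite Galois extension $K_1/K$. Let $e_1,\dots,e_r$ be a basis of $K_1/K$. Then
$$(u_1,\dots,u_r)\longmapsto\sum_{\sigma\in\Gal(K_1/K)}(\sigma\tilde x)\Big(\sum_i\sigma(e_i)u_i\Big)$$
is a rational map $\BA^r_K\dashrightarrow U$. It is non-constant, since the $r$ linear forms are independent. Its restriction to a suitable $K$-line is non-constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unip}]
Suppose that $U(K)$ is infinite. By Lemma \ref{bounded}, there are distinct prime divisors $w_1,w_2,\dots$ and points $x^{(j)}\in U(K)$ such that $x^{(j)}$ has a pole at $w_j$, of order at most $k$. Let $\pi_j$ be a uniformizer of $\CO_j=\CO_{w_j}$.

Fix a non-principal ultrafilter on the indices $j$. Let $R_N$ be the ultraproduct of the rings $\CO_j/\pi_j^N$, and put $R=\varprojlim R_N$. This is a complete discrete valuation ring with uniformizer $\pi=(\pi_j)_j$. It contains $K$, because each element of $K$ lies in almost all $\CO_j$. The element $\xi=(\pi_j^kx^{(j)})_j$ of $R^n$ satisfies
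\begin{equation}\label{polar}
\pi^{kq}\,\Phi(\xi/\pi^k)=0,\qquad\xi\notin\pi^kR^n,
\end{equation}
where $q=\max q_i$. The first relation is polynomial in $\pi$ and $\xi$, with coefficients in $K$.

We claim that $R$ is geometrically regular over $K$. For almost all $j$, the map $(t_1,\dots,t_m)$ to $\BA^m_{\FF_p}$ is \'etale at $w_j$. For these $j$, the monomials $t^a$ with $0\leq a_i<p$ form a basis of $\CO_j$ over its subring of $p$-th powers. Hence $(y_a)\mapsto\sum t^ay_a^p$ is a bijection
$$\textstyle\bigoplus_a\CO_j/\pi_j^N\lra\CO_j/\pi_j^{pN}.$$
Passing to the ultraproduct and the limit, we see that the $t^a$ form a basis of $R$ over its subring of $p$-th powers. So $R\otimes_KK^{1/p^e}=R^{1/p^e}$ is regular for every $e$. By faithfully flat descent, $R\otimes_KK'$ is regular for every finite purely inseparable $K'/K$. This proves the claim.

By Popescu's theorem \cite[Tag 07GC]{Sta}, $R$ is a filtered colimit of smooth $K$-algebras. So $\pi$ and $\xi$ lift to $\pi'\in S$ and $\xi'\in S^n$ satisfying the first relation in \eqref{polar}, for some smooth $K$-algebra $S$ mapping to $R$. We may take $S$ to be a domain. Then $\xi'/\pi'^k$ is a rational map $\Spec S\dashrightarrow U$. Lemma \ref{extend} gives $\xi'\in\pi'^kS^n$, contrary to \eqref{polar}.
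\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
A $p$-group of finite exponent is finite if its $p$-torsion is finite. So by Theorem \ref{known}, it is enough to prove the last sentence of Theorem \ref{thm1}.

If $P$ is not smooth, Lemma \ref{nonsmooth} shows that $B(X)[p]$ is infinite and that (b) and (c) both fail.

Let $P$ be smooth. By Proposition \ref{rep}(c), $B(X)[p]=Q^\natural(K)$ and $B(X_{K(t)})[p]=Q^\natural(K(t))$. The first group contains $U_X(K)$ with finite index. By Proposition \ref{unip}, it is finite if and only if (b) holds. Condition (c) says that every rational map $\PP^1_K\dashrightarrow Q^\natural$ is constant. After we subtract its value at a $K$-point, such a map lands in $U_X$. So (c) is equivalent to (b). \qed

\section{Proof of Theorem \ref{thm2}}
We will embed $\Br(X^s)[p]$ in the solution set of a differential equation which has only finitely many solutions over $K$.

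\subsection{Logarithmic classes}\label{log}
Write $\Omega^i=\Omega^i_{X/K}$. Let $Z\Omega^1$ be the sheaf of closed $1$-forms, and $B\Omega^2$ the sheaf of locally exact $2$-forms. Put
$$V=H^1(X,Z\Omega^1),\qquad H=H^1(X,\Omega^1).$$
These $K$-spaces are finite dimensional, and their formation commutes with field extensions. There is an exact sequence
$$H^0(X,\Omega^1)\stackrel{d}{\lra}H^0(X,B\Omega^2)\stackrel{\delta}{\lra}V\stackrel{\iota}{\lra}H.$$
So $\delta$ is injective when all global $1$-forms are closed.

For a vector space $M$, let $M^{(p)}$ be its base change along Frobenius, and write $y^{(p)}=1\otimes y$ for $y\in M$. The relative Cartier operator gives a $K$-linear map $C:V\to H^{(p)}$. For every field $L\supseteq K$, the map $\dlog$ induces
$$c:H^2(X_L,\mu_p)=H^1(X_L,\GG_m/p)\lra V_L.$$
Since $C(\dlog u)=(\dlog u)^{(p)}$, every $v$ in the image of $c$ satisfies
\begin{equation}\label{cartier}
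Cv=(\iota v)^{(p)}.
\end{equation}
Over $\bar K$, the Cartier sequence \cite[III.4.14]{Mil} shows that the image of $c$ is the set of all solutions of \eqref{cartier}. It also identifies $\Ker(c)$ with the cokernel of
\begin{equation}\label{h0}
H^0(X_{\bar K},Z\Omega^1)\lra H^0(X_{\bar K},\Omega^1)^{(p)},\qquad\omega\longmapsto C\omega-\omega^{(p)}.
\end{equation}

Define a decreasing sequence of subspaces by $V_0=V$ and $V_{e+1}=C^{-1}((\iota V_e)^{(p)})$, and let $V_\infty$ be its stable value. Then $C(V_\infty)\subseteq(\iota V_\infty)^{(p)}$. By induction on $e$, every solution of \eqref{cartier} over $L$ lies in $V_\infty\otimes_KL$. We define
$$D(X)=\delta^{-1}(V_\infty)\subseteq H^0(X,B\Omega^2).$$

\begin{lem}\label{HW}
If $\Br(X_{\bar K})[p]$ is finite, then all global $1$-forms are closed and $D(X)=0$. This is the case if $H^2(X_{\bar K},W\CO)$ is finitely generated.
\end{lem}

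\begin{proof}
By the Kummer sequence, $H^2(X_{\bar K},\mu_p)$ is finite. So the homomorphism of vector groups \eqref{h0} has finite cokernel, and its source and target have the same dimension. Thus all global $1$-forms are closed.

The solutions of \eqref{cartier} over $\bar K$ form the kernel of a homomorphism of vector groups $V_\infty\to(\iota V_\infty)^{(p)}$. This kernel is finite, so $\iota$ is injective on $V_\infty$, and $D(X)=0$. For the last sentence, see the proof of \cite[Cor. 1.3]{LQ}.
\end{proof}

\begin{lem}\label{inj}
Suppose that $P$ is smooth and that all global $1$-forms are closed. Then $c$ is injective over $\bar K$, the group $c(\Pic X^s)$ is finite, and $c$ induces a $G_K$-equivariant injection
$$\Br(X^s)[p]\hookrightarrow V_{K^s}/c(\Pic X^s).$$
\end{lem}

\begin{proof}
In coordinates, \eqref{h0} is a linear map minus the $p$-th power map. It is a finite morphism between affine spaces of the same dimension, hence surjective. So $c$ is injective over $\bar K$. On $\Pic X^s$, the map $c$ factors through $\Pic(X_{\bar K})/p=\NS(\bar K)/p$, which is finite. The last claim follows from the Kummer sequence and Proposition \ref{rep}(c).
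\end{proof}

\subsection{A differential equation for Brauer classes}
\begin{prop}\label{ode}
Under the hypotheses of the first assertion of Theorem \ref{thm2}, there is a $G_K$-equivariant injection $\Br(X^s)[p]\to(K^s)^n$, for some $n$, whose image satisfies equations
\begin{equation}\label{system}
y_i^p=\sum_{h=1}^n D_{ih}(y_h)\qquad(1\leq i\leq n).
\end{equation}
Each $D_{ih}$ is a $K$-linear combination of products of at most $p-2$ of the derivations $\partial_1,\dots,\partial_m$.
\end{prop}

\begin{proof}
The inclusion $Z\Omega^1[-1]\subseteq\Omega^\bullet$ gives a linear map $j:V\to\CH$, and $j\delta(\omega)=\pm[\omega]$. For $a\in H^2(X^s,\mu_p)$, the class $jc(a)$ is horizontal. Indeed, $\dlog$ factors through $\Omega^\bullet_{X^s/\FF_p}$, and $\nabla$ kills every class that comes from absolute de Rham cohomology. In particular $\CN$ is stable under $\nabla$, so $\CN\subseteq\CK_i$ for all $i$.

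Let $E_i\subseteq\CH^\vee$ be the annihilator of $\CK_i$. The dual connection satisfies
$$\partial(e(u))=(\nabla_\partial e)(u)+e(\nabla_\partial u).$$
Hence $E_{i+1}=E_i+\sum_h\nabla_{\partial_h}E_i$. So $E_{p-2}$ is spanned by the elements $\nabla_{\partial_{h_1}}\cdots\nabla_{\partial_{h_r}}e$ with $e\in E_0$ and $r\leq p-2$. For horizontal $u\in\CH\otimes_KK^s$ we have
\begin{equation}\label{jets}
(\nabla_{\partial_{h_1}}\cdots\nabla_{\partial_{h_r}}e)(u)=\partial_{h_1}\cdots\partial_{h_r}(e(u)).
\end{equation}

Let $V_{\mathrm{alg}}\subseteq V_\infty$ be the subspace whose extension to $K^s$ is spanned by $c(\Pic X^s)$. Then $j(V_{\mathrm{alg}})=\CN$, and $C(V_{\mathrm{alg}})\subseteq(\iota V_{\mathrm{alg}})^{(p)}$ by \eqref{cartier}. Choose a basis of $M=\iota V_\infty/\iota V_{\mathrm{alg}}$. Let $y_1,\dots,y_n$ be the coordinates of $\iota:V_\infty\to M$, and let $C_1,\dots,C_n$ be those of $C:V_\infty\to M^{(p)}$.

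The common kernel of the $y_i$ is $V_{\mathrm{alg}}+\delta D(X)$, which $j$ maps into $\CK_0$. So for $e\in E_0$, the linear form $e\circ j$ on $V_\infty$ is a $K$-linear combination of the $y_i$.

Now consider the $y_i$ together with the forms $e\circ j$ for $e\in E_{p-2}$. An element of their common kernel has the form $v_0+\delta\omega$, where $v_0\in V_{\mathrm{alg}}$, $\omega\in D(X)$ and $[\omega]\in\CK_{p-2}$. By hypothesis $\omega=0$. So the common kernel is $V_{\mathrm{alg}}$. As $C_i$ vanishes on $V_{\mathrm{alg}}$, it is a $K$-linear combination of these forms.

Evaluate this relation at $v=c(a)$, for $a\in H^2(X^s,\mu_p)$. By \eqref{cartier}, $C_i(v)=y_i(v)^p$. By \eqref{jets}, the other side is a combination of the derivatives of the $y_h(v)$ of order at most $p-2$, with coefficients in $K$ that do not depend on $a$. So $y(v)$ satisfies a system \eqref{system}.

The map $y\circ c$ is equivariant and kills $\Pic X^s$, so it is defined on $\Br(X^s)[p]$. Suppose that $y(v)=0$ for $v=c(a)$. By \eqref{jets}, $v$ lies in the common kernel above, so $v\in V_{\mathrm{alg}}\otimes_KK^s$. The map $\iota$ is injective on $V_{\mathrm{alg}}$: if $\delta\omega\in V_{\mathrm{alg}}$, then $\omega\in D(X)$ and $[\omega]\in\CN\subseteq\CK_{p-2}$, so $\omega=0$. Write $v=\sum b_iv_i$, where the $v_i\in c(\Pic X^s)$ are linearly independent. Then \eqref{cartier} reads $\sum(b_i-b_i^p)(\iota v_i)^{(p)}=0$. So all $b_i$ lie in $\FF_p$, and $v\in c(\Pic X^s)$. By Lemma \ref{inj}, the Brauer class of $a$ is zero.
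\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Proposition \ref{ode}, $B(X)[p]$ embeds in the set of solutions $y\in K^n$ of \eqref{system}. A derivation $\partial$ of $K$ preserves $\CO_w$ for almost all $w$, and sends $\CO_w$ into a fractional ideal for every $w$. Hence $w(\partial z)\geq w(z)-1-b_w$ for all $z\in K$, where $b_w=0$ for almost all $w$.

Suppose that a solution $y$ has a pole at $w$, and let $k\geq1$ be the largest pole order of its coordinates. Then \eqref{system} gives
$$pk\leq k+(p-2)+b'_w,$$
where $b'_w$ does not depend on $y$ and vanishes for almost all $w$. This bounds $k$ at every $w$, and it is impossible when $b'_w=0$. So the poles of all solutions are bounded by one divisor, and there are only finitely many solutions. The last assertion follows from Theorem \ref{known}. \qed

\section{Proof of Theorem \ref{thm3}}
\subsection{Abelian varieties with large moduli}\label{ab}
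We prove (a). Let $K$ be the function field of $Z$, and put $W=H^0(A,\Omega^1)$. The polarization identifies $H^1(A,\CO)$ with $W^\vee$. Its class in $H^1(A,\Omega^1)=W\otimes W^\vee$ is then $\pm\mathrm{id}$, and its de Rham class spans $\CN$. The Kodaira--Spencer map is a linear map
$$\kappa:\Sym^2W\lra\Omega^1_{K/\FF_p},$$
which is identified with the restriction of differentials from $\CA_g$ to $\Spec K$ \cite[III.9]{FC}. So $\dim\Ker(\kappa)$ is the codimension of $Z$.

Suppose that $0\neq\eta\in H^0(A,\Omega^2)=\bigwedge^2W$ has its class in $\CK_1$. Let $\theta(\eta)\in W\otimes W^\vee\otimes\Omega^1_{K/\FF_p}$ be the image of $\nabla[\eta]$ in the middle graded piece of the Hodge filtration. By the Leibniz rule, its value on $(x,u)\in W^\vee\times W$ is $\pm\kappa((x\lrcorner\eta)\cdot u)$. Since $[\eta]\in\CK_1$, we have $\theta(\eta)\in\mathrm{id}\otimes\Omega^1_{K/\FF_p}$. Therefore
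$$(x\lrcorner\eta)\cdot u\in\Ker(\kappa)\quad\text{whenever }x(u)=0.$$
Choose a basis of $W$ such that $\eta=e_1\wedge e_2+\eta'$, where $\eta'$ involves only $e_3,\dots,e_g$. Taking $x=e_1^*$ and $x=e_2^*$ shows that $\Ker(\kappa)$ contains $e_2e_i$ for $i\neq1$ and $e_1e_i$ for $i\neq2$. Taking $x=e_1^*+e_2^*$ and $u=e_1-e_2$ shows that it contains $(e_1-e_2)^2$. As $p$ is odd, it contains $e_1e_2$. So $\dim\Ker(\kappa)\geq2g-1$, a contradiction.

Thus no non-zero $2$-form has its class in $\CK_{p-2}\subseteq\CK_1$. The Picard scheme of $A$ is smooth, its $1$-forms are closed, and $T^1(A,\ell)$ holds by Zarhin \cite{Zar}. By Theorem \ref{thm2}, $B(A)$ is finite.

The $p$-rank $f$ stratum has pure codimension $g-f\leq2g-2$ \cite{NO}. For $g\geq3$, its dimension exceeds $\lfloor g^2/4\rfloor$, the dimension of the supersingular locus \cite{LO}. By Chai \cite{Cha}, a component of a subvariety stable under the prime-to-$p$ Hecke correspondences has Zariski dense $\ell$-adic monodromy in $\mathrm{Sp}_{2g}$, unless it is supersingular. So the generic abelian variety on each component has geometric Picard number one. This proves (a).

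\subsection{Infinite families of Brauer classes}
Let $\widetilde\Omega^1=\Omega^1_{X^s/\FF_p}$. The scheme $X^s$ is a limit of smooth $\FF_p$-schemes with affine \'etale transition maps. So it has an absolute Cartier sequence
$$0\lra\GG_m/p\lra Z\widetilde\Omega^1\stackrel{1-\widetilde C}{\lra}\widetilde\Omega^1\lra0,$$
where $\widetilde C(b^p\omega)=b\,\widetilde C(\omega)$. We use it in the following form.
\begin{itemize}
\item[$(*)$] If $\tilde v\in H^1(X^s,Z\widetilde\Omega^1)$ satisfies $(1-\widetilde C)\tilde v=0$ in $H^1(X^s,\widetilde\Omega^1)$, then its image in $V_{K^s}$ lies in $c(H^2(X^s,\mu_p))$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Let $Z$ be a component of the Ekedahl--Oort stratum with elementary sequence $\nu(i)=\max(i-2,0)$. By \cite{Oor}, it has dimension $\sum_i\nu(i)=(g-1)(g-2)/2$, so its codimension is $2g-1$. For $g\geq6$ this dimension exceeds $g^2/4$. So $A$ has geometric Picard number one, as in \S\ref{ab}.

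By the definition of $\nu$, the $i$-th iterate of the Verschiebung of the Frobenius kernel of $A$ has image of order $p^{g-2i}$, for $i\leq g/2$. For $i=g/2-1$, this image is a $K$-subgroup of order $p^2$ killed by Frobenius and Verschiebung. So $\alpha_p^2\subseteq A\cong A^\vee$.

Dually, there is an isogeny $A'\to A$ over $K$ with kernel $\alpha_p^2$. It gives two classes in $H^1(A,\alpha_p)=H^0(A,\CO/\CO^p)$. Their differentials are locally exact absolute $1$-forms $\tilde\omega_1,\tilde\omega_2$. Over $\bar K$, the pushout of $A'$ along any non-zero map $\alpha_p^2\to\alpha_p$ is reduced, hence a non-trivial torsor. So the relative forms $\omega_1,\omega_2$ are linearly independent, and $\omega_1\wedge\omega_2\neq0$.

On an open cover, write $\tilde\omega_1=df_i$ with $f_i-f_j=h_{ij}^p$. For $s\in K$, the cocycle $((sh_{ij})^p\tilde\omega_2)$ is killed by $\widetilde C$. In $\widetilde\Omega^1$ it is the coboundary of $(s^pf_i\tilde\omega_2)$. Its class in $V$ is $\pm s^p\delta(\omega_1\wedge\omega_2)$. By $(*)$, these infinitely many $G_K$-invariant classes lie in the image of $c$. By Lemma \ref{inj}, $B(A)[p]$ is infinite.
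\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(c)]
The Tate conjecture holds for K3 surfaces (see the references in \cite{LS1}). If $X$ has finite height, Theorem \ref{known} therefore applies.

Let $X$ be supersingular. Then $N=\Pic(X^s)/p=\Pic(X_{\bar K})/p$ has dimension $22$ over $\FF_p$. Let $\varphi$ act on $N\otimes\bar K$ by the $p$-th power map on the second factor. The construction below is modelled on the description of $H^2(X_{\bar K},\mu_p)$ by Bragg--Lieblich \cite{BL}. Put
$$S=\Ker(N\otimes K^s\to V_{K^s})\ \subseteq\ R=\Ker(N\otimes K^s\to H_{K^s}).$$
Since $\dim H=20$, we have $R\neq0$.

We claim that $S\neq R$. By \eqref{cartier}, $\varphi^{-1}(S_{\bar K})\subseteq R_{\bar K}$. If $S=R$, then $S_{\bar K}$ is stable under $\varphi$, so it is spanned by elements of $N$. This is impossible, because $c$ is injective on $N$ by Lemma \ref{inj}.

Given $r\in R$, choose $b=\sum n_i\otimes b_i\in N\otimes K^s$ with $\varphi b-b=r$. It is unique modulo $N$. Let $\tilde n_i\in H^1(X^s,Z\widetilde\Omega^1)$ be the absolute Chern class of $n_i$, and put $\tilde v=\sum b_i^p\tilde n_i$. Then $(1-\widetilde C)\tilde v=\sum(b_i^p-b_i)\tilde n_i$ has image zero in $H_{K^s}$. The map $H^1(X^s,\widetilde\Omega^1)\to H_{K^s}$ is injective, since $H^1(X,\CO)=0$. So $(*)$ and Lemma \ref{inj} give a $G_K$-equivariant homomorphism
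$$\psi:R\lra\Br(X^s)[p],\qquad r\longmapsto\sum b_i^p\,c(n_i)\bmod c(N).$$
Its kernel lies in $(\varphi-1)(\varphi^{-1}S_{\bar K})$, a closed subgroup of $N\otimes\bar K$ of dimension $\dim S<\dim R$. As $K$ is infinite, $R^{G_K}$ is Zariski dense in $R_{\bar K}$. It is therefore not covered by finitely many cosets of this subgroup. So $\psi(R^{G_K})$ is infinite.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{open}
The case of a finite field is \cite[Thm. 5.2]{Qin}, so we keep $K$ infinite.

\subsection{Changing the variety}
For a smooth $K$-variety $Y$, put $B'(Y)=B(Y)(\non p)$. By the Kummer sequence, $B'(Y)[n]$ is finite for all $n$. So a subgroup of $B'(Y)$ is finite if and only if it has finite exponent.

Call a homomorphism an \emph{isogeny} if its kernel and cokernel have finite exponent. Both the hypothesis and the conclusion of Theorem \ref{thm4} pass across isogenies, in either direction.

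A finite universal homeomorphism of regular schemes factors a power of the absolute Frobenius, and Frobenius acts on the Brauer group as multiplication by $p$. So such a map does not change $B'$. In particular, we may replace $K$ by any finite purely inseparable extension.

\begin{lem}\label{change}
Let $Y$ be a smooth $K$-variety.
\begin{itemize}
\item[(a)] For a dense open $Y^\circ\subseteq Y$, the map $B'(Y)\to B'(Y^\circ)$ is injective with finite cokernel.
\item[(b)] For a Galois \'etale cover $Y'\to Y$ with finite group $\Gamma$, the map $B'(Y)\to B'(Y')^\Gamma$ is an isogeny.
\item[(c)] For a smooth projective complete intersection $W$ of dimension $3$, we have $B'(Y\times W)=B'(Y)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), purity allows us to remove closed subsets of codimension at least two. After a purely inseparable extension, we may then assume that $D=Y-Y^\circ$ is a smooth divisor. By purity again, the map is injective and its cokernel embeds in $H^1(D_{K^s},\QQ/\ZZ)(\non p)^{G_K}$. This group is finite by Katz--Lang \cite[Thm. 1]{KL}.

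For (b), the norm map is an inverse up to multiplication by $|\Gamma|$.

For (c), let $n$ be prime to $p$. By the weak Lefschetz theorem, $H^1(W_{K^s},\ZZ/n)=0$, and $H^2(W_{K^s},\mu_n)\cong\ZZ/n$ is generated by the hyperplane class. By the K\"unneth formula, $\Br(Y_{K^s})[n]\to\Br((Y\times W)_{K^s})[n]$ is surjective. It is injective because $W$ has a $K^s$-point.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Apply de Jong's theorem on Galois alterations \cite[Thm. 5.13]{deJ} to a projective model of $X$ over the perfect closure of $K$. After a finite purely inseparable extension of $K$, we obtain a smooth projective connected $K$-variety $Y$ with a faithful action of a finite group $\Gamma$, such that $K(Y)^\Gamma$ is a finite purely inseparable extension of $K(X)$. Choose dense opens $Y^\circ\subseteq Y$ and $X^\circ\subseteq X$ such that $\Gamma$ acts freely on $Y^\circ$ and $Y^\circ/\Gamma\to X^\circ$ is a finite universal homeomorphism.

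The Godeaux--Serre construction \cite[Prop. 15]{Ser} works over any infinite field. It gives a smooth projective complete intersection $W$ of dimension $3$ over $K$ with a free action of $\Gamma$. Then
$$Z=(Y\times W)/\Gamma$$
is smooth and projective. It is geometrically connected, because $\Gamma$ permutes the geometric components of $Y$ transitively. By Lemma \ref{change}, every map in the chain
\begin{gather*}
B'(Z)\lra B'(Y\times W)^\Gamma=B'(Y)^\Gamma\lra B'(Y^\circ)^\Gamma,\\
B'(Y^\circ)^\Gamma\longleftarrow B'(Y^\circ/\Gamma)=B'(X^\circ)\longleftarrow B'(X)
\end{gather*}
is an isogeny. So $B(Z)(\ell)$ is finite. By Theorem \ref{known}(a), $B'(Z)$ is finite, and hence so is $B'(X)$. \qed

\end{document}
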